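\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{imported}[theorem]{Imported Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\smin}{\sigma_{\min}}
\DeclareMathOperator{\tr}{tr}

\title{Tight Error Bounds for Khatri-Rao Sketches\\ at Every Level of Oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomized low-rank approximation is usually run with a sketch size $m$ barely larger than the target rank $k$. For dense Gaussian sketches, this choice is justified by the bound of Halko, Martinsson and Tropp: the squared error is within a factor $1+O(k/p)$ of optimal, where $p=m-k+1$. Khatri-Rao sketches are used in the same way, but their embedding and injection guarantees require $m$ to be a large multiple of $k$.

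We determine the worst-case behavior of Gaussian Khatri-Rao sketches for \emph{every} $m\ge k$. For fixed order $d\ge2$ and $p\le k$, the approximation factor of both the randomized SVD and sketched least squares is
\[
\Theta\big((k/p)^2\log^{2d-4}(ek/p)\big).
\]
We also determine the smallest singular value of the sketch on a worst-case subspace. The analysis extends to tensor-train sketches. Bond dimension $2$ improves the factor to $\Theta((k/p)\log^{d-1}(ek/p))$, bond dimension $3$ attains the Gaussian rate $\Theta(k/p)$, and bond dimension $\max\{3,d\}$ attains it with constants independent of $d$. The main new tool is an exact inequality for least squares with arbitrary i.i.d.\ data: the off-diagonal terms of the residual sum of squares have nonpositive expectation.
\end{abstract}

\section{Introduction}

Many randomized matrix algorithms begin by replacing an input $X\in\R^{N\times q}$ with a sketch $\Phi^TX$, where $\Phi\in\R^{N\times m}$ is random. The \emph{randomized SVD} \cite{HMT} approximates $X$ by $X\Pi$, where $\Pi$ is the orthogonal projection onto the row space of $\Phi^TX$. The \emph{sketch-and-solve} method \cite{Sar} approximates the minimizer of $\|AC-X\|_F$, for a design matrix $A\in\R^{N\times k}$, by $\widehat C=(\Phi^TA)^\dagger\Phi^TX$.

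When $N=n_1\cdots n_d$ and the data are stored in a tensor format, a dense $\Phi$ may be too large even to write down. One then gives the columns of $\Phi$ a tensor format too.

\begin{definition}[Khatri-Rao and tensor-train sketches]\label{def:sketch}
A \emph{Gaussian sketch of order $d$ and bond dimension $b$} has independent columns, each distributed as the vector $\phi\in\R^{n_1\cdots n_d}$ with entries
\[
\phi_{i_1,\dots,i_d}=b^{-(d-1)/2}\,G_1[i_1]\,G_2[i_2]\cdots G_d[i_d].
\]
Here $G_1[i]$ is $1\times b$, $G_d[i]$ is $b\times1$, the other $G_j[i]$ are $b\times b$, and all entries are independent standard Gaussians. We call $G_j$ the $j$th \emph{core}. For $b=1$ we get the \emph{Khatri-Rao sketch}, whose columns are $g_1\otimes\cdots\otimes g_d$ for independent standard Gaussian vectors $g_j$. For $d=1$ the $G_1[i]$ are scalars, and we get a dense Gaussian matrix.
\end{definition}

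Khatri-Rao sketches are used in eigensolvers \cite{BGKL}, tensor decompositions \cite{SVB} and tensor network compression \cite{CET}. Sketches with $b>1$ were proposed in \cite{RR}; see \cite{CDF,CEMT2} for recent work on tensor-train sketching.

\subsection{Sketching with Little Oversampling}

The cost of these algorithms grows with $m$, so one wants $m$ as close to $k$ as possible. For a dense Gaussian sketch and $m\ge k+2$, Halko, Martinsson and Tropp \cite{HMT} prove
\begin{equation}\label{eq:hmt}
\E\|X-X\Pi\|_F^2\le\Big(1+\frac{k}{m-k-1}\Big)\|X-X_k\|_F^2,
\end{equation}
where $X_k$ is a best rank-$k$ approximation. This supports the common choices $m=k+5$ and $m=k+10$. The smallest singular value is equally well understood. For $U\in\R^{N\times k}$ with orthonormal columns, $\smin(\Phi^TU)$ is of order $\sqrt m-\sqrt{k-1}$. Rudelson and Vershynin \cite{RV} proved this lower bound for all $m\times k$ matrices with i.i.d.\ centered, unit-variance sub-Gaussian entries.

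Khatri-Rao sketches have instead been analyzed through subspace embeddings. Improving on Bujanovi\'c, Grubi\v si\'c, Kressner and Lam \cite{BGKL}, Beretta and Musco \cite{BM} show that a $k$-dimensional subspace is embedded with distortion $\epsilon$ and failure probability $\delta$ once
\[
m\ge 2^{O(d)}\,\epsilon^{-2}\,k\,\log^{d+1}\!\big(k/(\epsilon\delta)\big).
\]
Cama\~no, Epperly, Meyer and Tropp \cite{CEMT} observe that the two algorithms only need an \emph{injection}: if $\smin^2(\Phi^TU)\ge\alpha m$, then the approximation factor is $O(1/\alpha)$. They prove injection bounds in which $m$ is a sufficiently large multiple of $k$, with no logarithms. See \cite[Section 15.2]{EKN} for a survey.

These results do not cover $m=k+10$, and there are two obstacles to extending them. First, the entries in a row of $\Phi^TU$ are dependent, so \cite{RV} does not apply. Bounds for dependent entries are available when $m/k$ is bounded away from one \cite{KM,Yas,Mou}, and distance arguments give polynomial bounds for families of random tensors \cite{BCMV,Ver}. We know of no result that identifies the correct rate near $m=k$. Second, the proof of \eqref{eq:hmt} uses that the sketches of $X_k$ and $X-X_k$ are independent, which is false for Khatri-Rao sketches. Injection arguments avoid this step, but at a polynomial cost: even for Gaussian matrices they square the factor in \eqref{eq:hmt}.

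\subsection{Our Results}

We prove matching upper and lower bounds for every $m\ge k$. Throughout, we write
\[
p=m-k+1 .
\]
All the bounds are expressed through the solution of one scalar equation.

\begin{definition}[Inflation factor]\label{def:tau}
Let $\zeta$ be a product of $d-1$ independent copies of $\chi_b^2/b$, and let $\psi(s)=\E\,(1+s\zeta)^{-1}$. The \emph{inflation factor} is the unique $\tau>0$ with
\[
\psi(\tau)=\frac{p}{p+k}.
\]
\end{definition}

For a dense Gaussian sketch, $\zeta=1$ and $\tau=k/p$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Phi\in\R^{N\times m}$ be as in Definition \ref{def:sketch}, let $1\le k\le\min\{m,N\}$, and let $\delta\in(0,1/2]$. There is $K=(2^{d/b}/\delta)^{O(1)}$ such that each of the following holds with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] For a fixed $U\in\R^{N\times k}$ with orthonormal columns,
\[
\smin^2(\Phi^TU)\ge\frac{p}{K(1+\tau)}.
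\]
\item[(ii)] For a fixed $A\in\R^{N\times k}$ of rank $k$ and a fixed $X\in\R^{N\times q}$,
\[
\|A\widehat C-X\|_F^2\le(1+K\tau)\min_C\|AC-X\|_F^2 .
\]
\item[(iii)] For a fixed $X\in\R^{N\times q}$,
\[
\|X-X\Pi\|_F^2\le(1+K\tau)\|X-X_k\|_F^2 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:lower}
For all $d,b,k,m,\delta$ as above and all sufficiently large $n_1,\dots,n_d$, there are $U$, $A$ and $X$, with nonzero optimal errors, for which the following holds with probability at least $1-\delta$. All three inequalities of Theorem \ref{thm:main} are reversed when $K$ is replaced by $1/K'$, for some $K'=(2^{d/b}/\delta)^{O(1)}$.
\end{theorem}

The new range is $p\le k$. In this range and for fixed $d\ge2$, we show in Section \ref{sec:scalar} that
\begin{equation}\label{eq:rates}
\tau=
\begin{cases}
\Theta_d\big((k/p)^2\log^{2d-4}(ek/p)\big) & b=1\quad\text{(Khatri-Rao)},\\[2pt]
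\Theta_d\big((k/p)\log^{d-1}(ek/p)\big) & b=2,\\[2pt]
\Theta_d(k/p) & b\ge3 .
\end{cases}
\end{equation}
So Khatri-Rao sketches work with any oversampling, including none. Their worst-case approximation factor is the square of the Gaussian one, up to the logarithms shown. Bond dimension three removes this gap. Moreover, for every $p$,
\begin{equation}\label{eq:b3}
\frac kp\le\tau\le\Big(\frac b{b-2}\Big)^{d-1}\frac kp\qquad\text{when } b\ge3 .
\end{equation}
Hence for $b\ge\max\{3,d\}$ and constant $\delta$, Theorem \ref{thm:main} gives the rates of \cite{HMT} and \cite{RV} with absolute constants.

Gaussian factors cannot be replaced by general sub-Gaussian ones. With sign factors, a Khatri-Rao column is orthogonal to $(e_1+e_2)^{\otimes(d-1)}\otimes\R^k$ with probability $1-2^{1-d}$, so about $2^{d-1}k$ columns are needed just to reach rank $k$; compare \cite{MSW}. On the other hand, $\Pi$ does not change when the columns of $\Phi$ are rescaled, so (iii) also holds for Khatri-Rao sketches with spherical factors.

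Theorems \ref{thm:main} and \ref{thm:lower} do not determine the dependence on $\delta$, nor the base of the exponential in $d$. We complement them with a tail bound that has no hidden constants and assumes nothing about the dependence within a row.

\begin{theorem}\label{thm:tail}
Let $Z\in\R^{m\times k}$, $m\ge k$, have i.i.d.\ rows distributed as $z$. For $s>0$ put $\beta(s)=\sup_{\|x\|_2=1}\E\,(1+s\langle z,x\rangle^2)^{-1}$. Then
\[
\Pr\Big[\smin^2(Z)\le\frac p{4s}\Big]\le\Big(\frac{2m}p\,\beta(s)\Big)^{\lceil p/4\rceil}.
\]
\end{theorem}

\begin{corollary}\label{cor:base}
Let $b=1$, $m=2k$, and $\gamma=-\E\log\chi_1^2$, so that $e^\gamma=3.56\ldots$. At success probability $0.9$, the worst-case approximation factor in both (ii) and (iii) is $\exp(\gamma d\pm O(\sqrt d))$, uniformly in $k$.
\end{corollary}

\noindent\textbf{Proof Overview.}
Both algorithms have excess error at most $\|Z^\dagger Y\|_F^2$. Here $Z=\Phi^TU$ is the sketch of a $k$-dimensional subspace, and $Y=\Phi^TW$ is the sketch of a residual $W$. The proof rests on three facts.
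\begin{enumerate}
\item \textbf{A product subspace is extremal for a single column.} The Laplace transform of a positive semidefinite quadratic form in $\phi$ is at most that of the same form in $\sqrt\zeta\,g$, where $g$ is standard Gaussian. The special role of rank-one tensors is familiar from variance bounds \cite{MA}.
\item \textbf{The sketch has few small singular values, and the spare rows lift them.} We first expose slightly \emph{fewer} than $k$ rows of $Z$. Each row then has a component orthogonal to the others, which the first fact controls. This leaves only a small multiple of $p$ weak directions, and the remaining $p$ rows repair them.
\item \textbf{Dependence between $Z$ and $Y$ cannot increase the expected ridge residual.} For $R=(I+ZZ^T/\lambda)^{-1}$ we show
\[
\E\tr(Y^TRY)\le\|W\|_F^2\;\E\tr R .
\]
Equality would hold if $Y$ were independent of $Z$. The key observation is that $-R_{ij}$, as a function of rows $i$ and $j$, is a positive semidefinite kernel.
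\end{enumerate}
At $\lambda\approx p/(1+\tau)$, the second fact gives $\smin^2(Z)\gtrsim\lambda$ and $\tr R\lesssim p$. The third then gives
\[
\|Z^\dagger Y\|_F^2\lesssim\lambda^{-1}\tr(Y^TRY)\lesssim(1+\tau)\|W\|_F^2 .
\]

\section{Proof of the Main Theorem}

From now on, $f\lesssim g$ means $f\le(2^{d/b}/\delta)^Cg$ for an absolute constant $C$. Since $\delta\le1/2$, this notation absorbs absolute constants. It suffices to prove each claim with failure probability $O(\delta)$ and then rescale $\delta$.

Fix $U\in\R^{N\times k}$ with orthonormal columns. Let $\phi_i$ be the columns of $\Phi$, and let $z_i=U^T\phi_i$ be the rows of $Z=\Phi^TU$. Write $Z_n$ for the first $n$ rows and $S_n=Z_n^TZ_n$. For $\lambda>0$, define
\[
R_n=(I_n+Z_nZ_n^T/\lambda)^{-1},\qquad D_n=\lambda\tr(S_n+\lambda I_k)^{-1}.
\]
The quantity $D_n$ is a soft count of the eigenvalues of $S_n$ below $\lambda$. It is at most $k$ and is nonincreasing in $n$. We use two identities:
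\begin{equation}\label{eq:ridge}
\tr R_n=n-k+D_n,\qquad (R_n)_{J,J}=(I+Z_JB_JZ_J^T)^{-1}.
\end{equation}
Here $J\subseteq[n]$, $Z_J$ consists of the rows in $J$, and $B_J=(\lambda I+\sum_{l\in[n]\setminus J}z_lz_l^T)^{-1}$. The first identity holds because $Z_nZ_n^T$ and $S_n$ have the same nonzero eigenvalues. The second follows from the Schur complement and Woodbury formulas.

Sections \ref{sec:column} and \ref{sec:scalar} treat a single column and the function $\psi$. Section \ref{sec:smin} bounds the smallest singular value, Section \ref{sec:residual} proves the residual inequality, and Section \ref{sec:final} combines the two.

\subsection{Quadratic forms in one column}\label{sec:column}

\begin{lemma}\label{lem:column}
Let $x\in\R^N$, let $M,M'\in\R^{N\times N}$ be positive semidefinite, and let $g\in\R^N$ be standard Gaussian. Then:
\begin{enumerate}
\item[(a)] $\E\langle x,\phi\rangle^2=\|x\|_2^2$ and $\E\langle x,\phi\rangle^4\le3(1+2/b)^{d-1}\|x\|_2^4$;
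\item[(b)] $\displaystyle\E\frac1{1+\phi^TM\phi}\le\E\,\psi(g^TMg)$;
\item[(c)] $\displaystyle\E\frac{\phi^TM'\phi}{1+\phi^TM\phi}\le\tr(M')\;\E\frac1{1+\phi^TM\phi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $\langle x,\phi\rangle$ by contracting one core at a time, starting from $x^{(0)}=x$. For $1\le j<d$, reshape $x^{(j-1)}$ into a matrix $T$ whose rows are indexed by $i_j$ and the incoming bond. Set $x^{(j)}=b^{-1/2}HT$, where $H$ is the core $G_j$ reshaped into a standard Gaussian matrix with $b$ rows. Given the earlier cores, the SVD of $T$ shows that $\|x^{(j)}\|_2^2$ is distributed as
\[
\|x^{(j-1)}\|_2^2\sum_lw_l\eta_l,
\]
where $w_l\ge0$, $\sum_lw_l=1$, and the $\eta_l$ are independent copies of $\chi_b^2/b$.

For convex $f\ge0$, Jensen's inequality bounds the conditional mean of $f(\|x^{(j)}\|_2^2)$ by $f_1(\|x^{(j-1)}\|_2^2)$, where $f_1(u)=\E f(u\eta_1)$. The function $f_1$ is again convex, so iteration gives
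\begin{equation}\label{eq:convex}
\E f(\|x^{(d-1)}\|_2^2)\le\E f(\zeta\|x\|_2^2),
\end{equation}
with equality for $f(u)=u$. Given the first $d-1$ cores, $\langle x,\phi\rangle$ is a centered Gaussian with variance $\|x^{(d-1)}\|_2^2$. Since $\E\zeta^2=(1+2/b)^{d-1}$, part (a) follows.

Taking $f(u)=e^{-u/2}$ in \eqref{eq:convex} gives $\E\cos\langle x,\phi\rangle\le\E e^{-\zeta\|x\|_2^2/2}$. Substitute $x=(2sM)^{1/2}g$ and average over $g$ to get
\[
\E e^{-s\phi^TM\phi}\le\E e^{-s\zeta g^TMg}\qquad(s\ge0).
\]
Integrating against $e^{-s}\,ds$ proves (b).

For (c), note that a standard Gaussian vector $h$ and positive semidefinite $Q,Q'$ satisfy
\begin{equation}\label{eq:gausscorr}
\E\big[h^TQ'h\,e^{-h^TQh}\big]=\tr\big(Q'(I+2Q)^{-1}\big)\,\E e^{-h^TQh}\le\E[h^TQ'h]\;\E e^{-h^TQh}.
\end{equation}
Let $F_j$ be the average of $\phi^TM'\phi$ over the first $j$ cores, so that $F_0=\phi^TM'\phi$ and $F_d=\tr M'$. With all cores except $G_j$ fixed, both $F_{j-1}$ and $\phi^TM\phi$ are positive semidefinite quadratic forms in $G_j$. Thus \eqref{eq:gausscorr} gives
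\[
\E[F_{j-1}e^{-s\phi^TM\phi}]\le\E[F_je^{-s\phi^TM\phi}].
\]
Chain these inequalities over $j$ and integrate against $e^{-s}\,ds$.
\end{proof}

\subsection{The function $\psi$ and the inflation factor}\label{sec:scalar}

\begin{lemma}\label{lem:psi}
The following hold.
\begin{enumerate}
\item[(a)] $(1+s)^{-1}\le\psi(s)\lesssim s^{-1/4}$ for all $s>0$. In particular, $\tau\ge k/p$.
\item[(b)] For each $\theta\in(0,1]$ there is $1\le L\lesssim\theta^{-4}$ such that $\psi(Ls)\le\theta\psi(s)$ for all $s\ge1$. In particular, $k\,\psi(L(1+\tau))\le\theta p$.
\item[(c)] $\Pr[\langle x,\phi\rangle^2\le\epsilon]\lesssim\epsilon^{1/4}$ for every unit vector $x$ and every $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower bound in (a) is Jensen's inequality. For $\eta\sim\chi_b^2/b$, the moment $\E\eta^{-1/4}$ is finite for every $b\ge1$, and it is at most $(b/(b-2))^{1/4}$ for $b\ge3$. Hence $\E\zeta^{-1/4}\le2^{O(d/b)}$. The upper bound now follows from $(1+u)^{-1}\le u^{-1/4}$.

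The density of $\log\eta$ is proportional to $\exp(bu/2-be^u/2)$, which is log-concave. So is the function $(1+e^u)^{-1}$. Convolution preserves log-concavity, so $u\mapsto\psi(e^u)$ is log-concave. For $L,s\ge1$ this yields
\[
\psi(Ls)\le\frac{\psi(L)}{\psi(1)}\psi(s)\le2\psi(L)\psi(s).
\]
Part (b) follows from (a) and $\psi(1+\tau)\le\psi(\tau)\le p/k$.

By Lemma \ref{lem:column}(b) with $M=xx^T/\epsilon$, the probability in (c) is at most $2\,\E\psi(\chi_1^2/\epsilon)$. This is $\lesssim\epsilon^{1/4}$ by (a).
\end{proof}

Part (c) implies that any $k$ rows of $Z$ are almost surely linearly independent.

\paragraph{Evaluating $\tau$.}
The map $u\mapsto u/(u+s)$ is concave. For $b\ge3$ this gives $\psi(s)\le\mu/(\mu+s)$, where $\mu=\E\zeta^{-1}=(b/(b-2))^{d-1}$. Together with Lemma \ref{lem:psi}(a), this proves \eqref{eq:b3}.

Now let $b\in\{1,2\}$ and $d\ge2$. The density of $-\log\zeta$ at $u$ is proportional to $e^{-bu/2}$ times the $(d-1)$-fold convolution of $\exp(-be^{-u}/2)$. The latter function is of constant order for $u\ge0$ and decays doubly exponentially as $u\to-\infty$. Its convolution power is therefore $\Theta_d((1+u)^{d-2})$ for $u\ge0$, and so
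\[
\Pr[\zeta\le v]=\Theta_d\big(v^{b/2}\log^{d-2}(e/v)\big)\qquad(0<v\le1).
\]
Insert this into $\psi(s)=\int_0^\infty\Pr[\zeta\le u/s]\,(1+u)^{-2}du$. For $s\ge1$ we obtain $\psi(s)=\Theta_d(s^{-1/2}\log^{d-2}(es))$ if $b=1$, and $\psi(s)=\Theta_d(s^{-1}\log^{d-1}(es))$ if $b=2$. When $p\le k$ we have $\tau\ge1$ and $\psi(\tau)=\Theta(p/k)$. Solving for $\tau$ gives \eqref{eq:rates}.

\subsection{Lower bound for the smallest singular value}\label{sec:smin}

We first count small singular values, using a regularized form of the negative second moment identity \cite{TV}.

\begin{lemma}\label{lem:count}
Let $r\ge2$ and $n\ge\max\{k-r,0\}$ be integers. For every $\lambda>0$,
\[
\E D_n\le r+k\,\psi\big((r-1)/\lambda\big).
\]
\end{lemma}

\begin{proof}
The claim is trivial if $r\ge k$. Otherwise, by monotonicity we may take $n=k-r$. Then \eqref{eq:ridge} gives
\[
D_n=r+\sum_{i=1}^n\frac1{1+z_i^TB_{\{i\}}z_i}.
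\]
The matrix $B_{\{i\}}$ is independent of $z_i$. It is built from only $k-r-1$ rows, so at least $r+1$ of its eigenvalues equal $1/\lambda$. By Lemma \ref{lem:column}(b) with $M=UB_{\{i\}}U^T$, each summand has mean at most $\E\psi(\chi_{r+1}^2/\lambda)$. Finally, $u\mapsto\psi(1/u)$ is concave and $\E[1/\chi^2_{r+1}]=1/(r-1)$. So this mean is at most $\psi((r-1)/\lambda)$.
\end{proof}

To lift the weak directions we use the small-ball method of Koltchinskii and Mendelson \cite{KM}, in the following form.

\begin{imported}[{\cite[Proposition 5.1]{Tro}}]\label{imp:smallball}
Let $v_1,\dots,v_p$ be i.i.d.\ random vectors, let $\varepsilon_i$ be independent random signs, and put $h=p^{-1/2}\sum_i\varepsilon_iv_i$. For any set $E$ and any $\xi,u>0$, with probability at least $1-e^{-u^2/2}$,
\[
\inf_{x\in E}\Big(\sum_{i=1}^p\langle v_i,x\rangle^2\Big)^{1/2}\ge\xi\sqrt p\,\inf_{x\in E}\Pr\big[|\langle v_1,x\rangle|\ge2\xi\big]-2\,\E\sup_{x\in E}\langle h,x\rangle-\xi u .
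\]
\end{imported}

\begin{proposition}\label{prop:smin}
With probability $1-O(\delta)$, we have $\smin^2(Z)\gtrsim p/(1+\tau)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:psi}(c), there is $\xi\in(0,1]$ with $1/\xi\lesssim1$ such that $\Pr[|\langle z_1,x\rangle|\ge2\xi]\ge1/2$ for every unit vector $x$. Put $\theta=\delta\xi^2/1024$.

\smallskip\noindent\emph{Case 1: $\theta p\ge2$.}
Let $r=\lfloor\theta p\rfloor$ and $n=\max\{k-r,0\}$. By Lemma \ref{lem:psi}(b), choose $1\le L\lesssim1$ with $k\psi(L(1+\tau))\le\theta p/2\le r$. Set
\[
\lambda=\frac{r-1}{L(1+\tau)}\gtrsim\frac p{1+\tau}.
\]
Lemma \ref{lem:count} gives $\E D_n\le2r$, so $D_n\le2\theta p/\delta$ with probability at least $1-\delta$. Condition on a value of $Z_n$ for which this holds, and let
\[
E=\{x\in\R^k:\ \|x\|_2=1,\ x^TS_nx\le\lambda\}.
\]
Unit vectors outside $E$ already satisfy $\|Zx\|_2^2>\lambda$, so we may assume that $E$ is nonempty.

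Since $n\le k-1$, at least $p$ rows remain. Apply Imported Theorem \ref{imp:smallball} to $p$ of them. We have $\E hh^T=I$, and $x^T(S_n+\lambda I)x\le2\lambda$ on $E$. Therefore
\[
\E\sup_{x\in E}\langle h,x\rangle\le\sqrt{2\lambda}\;\E\|(S_n+\lambda I)^{-1/2}h\|_2\le\sqrt{2D_n}\le\frac{\xi\sqrt p}{16}.
\]
Take $u=\sqrt p/4$. Then $e^{-u^2/2}\le\delta$, because $p\ge2048/\delta$. Outside an event of this probability, every $x\in E$ satisfies
\[
\|Zx\|_2^2\ge\xi^2p\,\Big(\frac12-\frac18-\frac14\Big)^2=\frac{\xi^2p}{64}\ge\theta p\ge\lambda .
\]
Hence $\smin^2(Z)\ge\lambda$.

\smallskip\noindent\emph{Case 2: $\theta p<2$.}
Now $p\lesssim1$, so it suffices to prove $\smin^2(Z)\gtrsim1/(1+\tau)$. We use only the first $k$ rows. By Lemma \ref{lem:psi}(b), choose $1\le L\lesssim1$ with $k\psi(L(1+\tau))\le\delta$. Set $\lambda=1/(L(1+\tau))$ and $n=\max\{k-2,0\}$.

If $n\ge1$, then Lemma \ref{lem:count} with $r=2$ and \eqref{eq:ridge} give $\E\tr R_n\le\delta$. So $\tr R_n\le1/2$ with probability at least $1-2\delta$. On this event each of the $n$ singular values of $Z_n$ is at least $\sqrt\lambda$, and
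\[
\|Z_n^\dagger\|_F^2\le\frac{2\tr R_n}\lambda\le\frac1\lambda .
\]
Condition on such a $Z_n$. If $n=0$, all terms involving $Z_n$ below are zero.

Let $Z'$ consist of the next $k-n\le2$ rows, and let the columns of $Q$ be an orthonormal basis of $\ker Z_n$. The matrix $Z'Q$ is square. The quantity $\|(Z'Q)^{-1}\|_F^2$ is the sum of the inverse squared distances from each of its rows to the span of the others. Each such distance equals $|\langle z_i,x\rangle|$ for a unit vector $x$ independent of $z_i$. By Lemma \ref{lem:psi}(c), $\|(Z'Q)^{-1}\|_F\lesssim1$ with probability at least $1-\delta$. By isotropy and Markov's inequality, $\|Z'Z_n^\dagger\|_F^2\lesssim1/\lambda$ with probability at least $1-\delta$.

Every $x\in\R^k$ can be written as $x=Z_n^\dagger Z_nx+Qc$. Multiplying by $Z'$ shows that
\[
c=(Z'Q)^{-1}\big(Z'x-Z'Z_n^\dagger Z_nx\big).
\]
Since $\lambda\le1$, the preceding bounds give $\|x\|_2\lesssim\lambda^{-1/2}\|Zx\|_2$, as required.
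\end{proof}

\subsection{The off-diagonal residual terms have nonpositive mean}\label{sec:residual}

The next lemma replaces the independence used in the Gaussian theory. It does not use tensor structure, and $y_i$ may depend on $z_i$ in any way.

\begin{lemma}\label{lem:offdiag}
Let $(z_i,y_i)\in\R^k\times\R^q$, $i\in[m]$, be arbitrary i.i.d.\ pairs with $\E\|y_1\|_2^2<\infty$. Let $Z$ have rows $z_i$, let $\lambda>0$, and put $R=(I+ZZ^T/\lambda)^{-1}$. Then
\[
\E\big[R_{ij}\langle y_i,y_j\rangle\big]\le0\qquad\text{for all } i\ne j .
\]
\end{lemma}

\begin{proof}
Take $i=1$ and $j=2$. Condition on the other pairs, which fixes $B=B_{\{1,2\}}$. For $i=1,2$, set
\[
a_i=1+z_i^TBz_i,\qquad u_i=B^{1/2}z_i/\sqrt{a_i},
\]
so that $1-\|u_i\|_2^2=1/a_i$. Inverting the $2\times2$ matrix in \eqref{eq:ridge} gives
\[
R_{12}=-\frac1{\sqrt{a_1a_2}}\cdot\frac{\langle u_1,u_2\rangle}{1-\langle u_1,u_2\rangle^2}
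=-\frac1{\sqrt{a_1a_2}}\sum_{l\text{ odd}}\langle u_1^{\otimes l},u_2^{\otimes l}\rangle .
\]
Thus $R_{12}\langle y_1,y_2\rangle=-\langle F_1,F_2\rangle$, where
\[
F_i=a_i^{-1/2}\bigoplus_{l\text{ odd}}u_i^{\otimes l}\otimes y_i
\]
lies in a Hilbert direct sum. These vectors are square integrable, since
\[
\|F_i\|^2\le\frac{\|y_i\|_2^2}{a_i(1-\|u_i\|_2^2)}=\|y_i\|_2^2 .
\]
Under our conditioning, $F_1$ and $F_2$ are independent and identically distributed. So the conditional mean of $\langle F_1,F_2\rangle$ is $\|\E F_1\|^2\ge0$.
\end{proof}

\begin{proposition}\label{prop:residual}
For every $W\in\R^{N\times q}$ and $\lambda>0$, the sketch $Y=\Phi^TW$ satisfies
\[
\E\tr(Y^TR_mY)\le\|W\|_F^2\;\E\tr R_m .
\]
\end{proposition}

\begin{proof}
The rows of $Y$ are $y_i=W^T\phi_i$. Expand the trace as $\sum_{i,j}(R_m)_{ij}\langle y_i,y_j\rangle$. By Lemma \ref{lem:offdiag}, we may drop the terms with $i\ne j$. By \eqref{eq:ridge}, the $i$th diagonal term is
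\[
\frac{\phi_i^TWW^T\phi_i}{1+\phi_i^TUB_{\{i\}}U^T\phi_i}.
\]
Lemma \ref{lem:column}(c), applied conditionally on the other columns, bounds its mean by $\|W\|_F^2\,\E(R_m)_{ii}$.
\end{proof}

Letting $\lambda\to0$ shows that the expected minimum of a sketched least squares problem is at most $m-k$ times the true minimum. This is exactly the dense Gaussian value, with no dependence on $d$ or $b$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:final}

Part (i) is Proposition \ref{prop:smin}. For (ii), let $U$ be an orthonormal basis of the range of $A$. For (iii), let $U$ hold the top $k$ left singular vectors of $X$. In both cases put $W=(I-UU^T)X$ and $Y=\Phi^TW$, so that $\|W\|_F^2$ is the optimal error. Since $Z^\dagger Z=I$ almost surely,
\begin{equation}\label{eq:excess}
\|X-UZ^\dagger\Phi^TX\|_F^2=\|W-UZ^\dagger Y\|_F^2=\|W\|_F^2+\|Z^\dagger Y\|_F^2 .
\end{equation}
In (ii), the left side equals $\|A\widehat C-X\|_F^2$. In (iii), it is at least $\|X-X\Pi\|_F^2$, because the rows of $UZ^\dagger\Phi^TX$ lie in the row space of $\Phi^TX$. It remains to show that, with probability $1-O(\delta)$,
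\begin{equation}\label{eq:goal}
\|Z^\dagger Y\|_F^2\lesssim\tau\|W\|_F^2 .
\end{equation}

\paragraph{Small oversampling: $p\le k$.}
Here $\tau\ge1$. Take $\lambda=p/\tau$. Lemma \ref{lem:count} with $r=p+1$ gives
\[
\E D_m\le p+1+k\psi(\tau)\le2p+1 .
\]
Hence $\E\tr R_m\le3p$ by \eqref{eq:ridge}. By Proposition \ref{prop:residual} and Markov's inequality, $\tr(Y^TR_mY)\lesssim p\|W\|_F^2$ with probability at least $1-\delta$.

A singular value $\sigma$ of $Z$ contributes the eigenvalue $\sigma^{-2}$ to $(ZZ^T)^\dagger$ and the eigenvalue $\lambda/(\lambda+\sigma^2)$ to $R_m$. Their ratio is $\lambda^{-1}+\sigma^{-2}$. Therefore, on the event of Proposition \ref{prop:smin},
\[
\|Z^\dagger Y\|_F^2\le\Big(\frac1\lambda+\frac1{\smin^2(Z)}\Big)\tr(Y^TR_mY)\lesssim\frac\tau p\cdot p\,\|W\|_F^2 .
\]

\paragraph{Large oversampling: $p>k$.}
In this range the usual second moment argument \cite{Sar} suffices. Since $\psi(\tau)>1/2$, Lemma \ref{lem:psi}(a) gives $\tau\lesssim1$. Also $p>m/2$, so Proposition \ref{prop:smin} gives $\smin^2(Z)\gtrsim m$ with probability $1-O(\delta)$.

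The matrices $z_iy_i^T$ are independent with mean $U^TW=0$. By Lemma \ref{lem:column}(a) and the Cauchy--Schwarz inequality,
\[
\E\|Z^TY\|_F^2=m\,\E\big[\|z_1\|_2^2\|y_1\|_2^2\big]\lesssim mk\|W\|_F^2 .
\]
Thus, with probability $1-O(\delta)$,
\[
\|Z^\dagger Y\|_F^2\le\frac{\|Z^TY\|_F^2}{\smin^4(Z)}\lesssim\frac km\|W\|_F^2\le\tau\|W\|_F^2 .
\]
This proves \eqref{eq:goal} and the theorem. \qed

\section{Proof of the Lower Bound}

We use the product subspace $e_1^{\otimes(d-1)}\otimes\R^k$, with its standard basis $U$. The row vector $b^{-(d-1)/2}G_1[1]\cdots G_{d-1}[1]$ has squared norm distributed as $\zeta$. The rows of $Z$ are therefore
\[
z_i=\sqrt{\zeta_i}\,g_i,
\]
where the $\zeta_i$ are copies of $\zeta$, the $g_i\in\R^k$ are standard Gaussian, and all are independent. Write $S=Z^TZ$. Its law does not depend on the mode sizes.

\subsection{The inverse of $S$ is large}

The first proof adapts the leverage score argument of Mourtada \cite{Mou}. It also explains the equation in Definition \ref{def:tau}.

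\begin{lemma}\label{lem:trace}
With probability at least $1-\delta$, we have $\tr S^{-1}\gtrsim\tau$.
\end{lemma}

\begin{proof}
Append an independent row $z$. The $m+1$ leverage scores of the resulting matrix are exchangeable and sum to $k$. By the Sherman--Morrison formula, one minus the last score equals $(1+z^TS^{-1}z)^{-1}$. Applying Jensen's inequality to the Gaussian part of $z$, we get
\[
\psi(\tau)=1-\frac k{m+1}=\E\frac1{1+z^TS^{-1}z}\ge\E\,\psi(\tr S^{-1}).
\]
Take $L\lesssim1$ from Lemma \ref{lem:psi}(b) with $\theta=\delta$. If $\tau\ge L$, Markov's inequality gives
\[
\Pr[\tr S^{-1}\le\tau/L]\le\frac{\psi(\tau)}{\psi(\tau/L)}\le\delta .
\]
If $\tau<L$, the Cauchy--Schwarz inequality gives
\[
\frac k{m+1}=\E\frac{\tau\zeta}{1+\tau\zeta}\ge\frac\tau{1+\tau\E\zeta^2}\gtrsim\tau .
\]
In this case the claim follows from $\tr S^{-1}\ge k^2/\tr S$, $\E\tr S=mk$, and Markov's inequality.
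\end{proof}

\begin{lemma}\label{lem:sminupper}
With probability $1-O(\delta)$, we have $\smin^2(Z)\lesssim p/(1+\tau)$.
\end{lemma}

\begin{proof}
For a standard Gaussian vector $h$ and a nonzero positive semidefinite $M$, convexity gives
\begin{equation}\label{eq:gsmall}
\Pr[h^TMh\le\epsilon\tr M]\le2\,\E\Big(1+\frac{h^TMh}{\epsilon\tr M}\Big)^{-1}\le2\,\E(1+h_1^2/\epsilon)^{-1}=O(\sqrt\epsilon).
\end{equation}
The law of $S$ is rotation invariant. So, jointly with $\tr S^{-1}$, the entry $(S^{-1})_{11}$ is distributed as $h^TS^{-1}h/\|h\|_2^2$ for an independent $h$. By \eqref{eq:gsmall} and Lemma \ref{lem:trace}, $(S^{-1})_{11}\gtrsim\tau/k$ with probability $1-O(\delta)$.

Write $Z=\Delta\,[\,g\ \ G'\,]$, where $\Delta=\operatorname{diag}(\sqrt{\zeta_i})$ and $g$ is the first Gaussian column. Regress the first column of $Z$ on the others. The coefficient vector is $Tg$, where $T=(\Delta G')^\dagger\Delta$, and the vector $x=(1,-Tg)$ satisfies
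\[
\|Zx\|_2^2=\frac1{(S^{-1})_{11}}\lesssim\frac k\tau .
\]
The matrix $T$ is independent of $g$ and is a left inverse of $G'$, so $\|T\|_F\ge\|G'^\dagger\|_F$. Apply Lemma \ref{lem:trace} with $d=1$ to the $m\times(k-1)$ matrix $G'$, and then apply \eqref{eq:gsmall}. With probability $1-O(\delta)$, this gives
\[
\|x\|_2^2\gtrsim1+\frac{k-1}{p+1}\ge\frac{p+k}{2p}.
\]
For $k=1$ the same bound holds with $x=1$. Since $\tau\ge k/p$, we conclude that
\[
\smin^2(Z)\lesssim\frac{pk}{\tau(p+k)}\le p\min\{1,1/\tau\}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Lemma \ref{lem:sminupper} reverses (i). For the other two parts, take
\[
A=U,\qquad W=\frac{I-UU^T}{\sqrt{N-k}},\qquad X=\sigma UU^T+W .
\]
Here $\sigma\ge1$ is so large that $S\succeq\sigma^{-2}I$ with probability at least $1-\delta$. The optimal error in both problems is $\|W\|_F^2=1$.

Let $Y=\Phi^TW$, so that $YY^T=(\Phi^T\Phi-ZZ^T)/(N-k)$. We claim that $YY^T\to I_m$ in probability as all $n_j\to\infty$. Indeed,
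\[
\frac{\|\phi\|_2^2}N=b^{-(d-1)}\prod_{j=1}^d\Big(\frac1{n_j}\sum_{i=1}^{n_j}G_j[i]\otimes G_j[i]\Big).
\]
By the law of large numbers, this converges to the same product with each factor replaced by its mean, which equals $1$ by isotropy. The off-diagonal entries tend to zero because $\E\langle\phi_1,\phi_2\rangle^2=N$. So for large mode sizes, $YY^T\succeq I/2$ with probability at least $1-\delta$.

Suppose both events hold. By \eqref{eq:excess},
\begin{equation}\label{eq:lslower}
\|A\widehat C-X\|_F^2\ge1+\tfrac12\tr S^{-1}.
\end{equation}
For the randomized SVD, note that $\Phi^TX=\sigma ZU^T+Y$ and $YU=0$. Hence
\begin{align*}
\|\sigma U^T(I-\Pi)\|_F^2&=\min_{T\in\R^{k\times m}}\big(\sigma^2\|I-TZ\|_F^2+\|TY\|_F^2\big)\\
&\ge\tfrac12\min_T\big(\sigma^2\|I-TZ\|_F^2+\|T\|_F^2\big)
=\tfrac12\tr(S+\sigma^{-2}I)^{-1}\ge\tfrac14\tr S^{-1}.
\end{align*}
Since $\Pi$ has rank at most $m$, we also have $\|W(I-\Pi)\|_F^2\ge1-m/(N-k)$. Adding the two bounds gives
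\begin{equation}\label{eq:svdlower}
\|X-X\Pi\|_F^2\ge1-\frac m{N-k}+\tfrac14\tr S^{-1}.
\end{equation}
For large $N$, the theorem follows from \eqref{eq:lslower}, \eqref{eq:svdlower} and Lemma \ref{lem:trace}. \qed

\section{Proof of the Tail Bound}

\subsection{Proof of Theorem \ref{thm:tail}}

We use the lower barrier of Batson, Spielman and Srivastava \cite{BSS}, which Srivastava and Vershynin \cite{SV} applied to random matrices. Instead of estimating its increments, we derive a recursion for the probability that it is small.

For a positive semidefinite $S\in\R^{k\times k}$, let $\ell(S)$ be the unique $\ell<\lambda_{\min}(S)$ with $\tr(S-\ell I)^{-1}=s$. The function $\ell$ is nondecreasing in the semidefinite order, and $\lambda_{\min}(S)\ge\ell(S)+1/s$. Let $S_n=\sum_{i\le n}z_iz_i^T$, and define
\[
E_n=\{s\,\ell(S_n)\le p/4-1\}.
\]
The event in the theorem is contained in $E_m$.

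Fix $n\ge1$. Write $\ell=\ell(S_n)$, $\ell_i=\ell(S_n-z_iz_i^T)$, and $M_i=(S_n-z_iz_i^T-\ell_iI)^{-1}$. Since $\ell_i\le\ell$, the Sherman--Morrison formula gives
\[
k+s\ell=\sum_{i=1}^n z_i^T(S_n-\ell I)^{-1}z_i\ge\sum_{i=1}^nz_i^T(S_n-\ell_iI)^{-1}z_i=n-\sum_{i=1}^n\frac1{1+z_i^TM_iz_i}.
\]
On $E_n$ we also have $s\ell_i\le p/4-1$ for every $i$. Therefore
\[
(n-k+1-p/4)\,\mathbf 1_{E_n}\le\sum_{i=1}^n\frac{\mathbf 1\{s\ell_i\le p/4-1\}}{1+z_i^TM_iz_i}.
\]
The pair $(\ell_i,M_i)$ is independent of $z_i$, and $\tr M_i=s$. So $z_i^TM_iz_i$ is a convex combination of terms $s\langle z_i,x\rangle^2$, where $x$ ranges over unit eigenvectors of $M_i$. By convexity, the mean of $(1+z_i^TM_iz_i)^{-1}$ over $z_i$ is at most $\beta(s)$. Taking expectations, we obtain
\[
(n-k+1-p/4)\Pr[E_n]\le n\,\beta(s)\Pr[E_{n-1}].
\]
Apply this for $n=m-j$, where $0\le j<p/4$. In each of these $\lceil p/4\rceil$ steps, the coefficient on the left exceeds $p/2$. Multiplying the inequalities proves the theorem. \qed

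\subsection{Proof of Corollary \ref{cor:base}}

For the upper bound, Lemma \ref{lem:column}(b) gives $\beta(s)\le\E(1+s\zeta\chi_1^2)^{-1}$. The variable $\log(\zeta\chi_1^2)$ has mean $-\gamma d$ and variance $O(d)$. By Chebyshev's inequality, $\beta(s)\le0.01$ for $s=\exp(\gamma d+C\sqrt d)$ and a large absolute constant $C$. Since $2m/p\le4$, Theorem \ref{thm:tail} gives $\smin^2(Z)\ge k/(4s)$ with probability at least $0.96$. By Markov's inequality, $\|Y\|_F^2\le40k\|W\|_F^2$ with probability at least $0.95$. By \eqref{eq:excess}, both approximation factors are then at most $1+160s$.

For the lower bound, use the instance from the proof of Theorem \ref{thm:lower} with $\delta=0.01$. For $a=\exp(-\gamma d+C\sqrt d)$ and large $C$, we have $\Pr[\zeta>a]\le1/400$. By Markov's inequality, with probability at least $0.98$, at most $k/2$ rows have $\zeta_i>a$ and also $\sum_i\|g_i\|_2^2\le200k^2$. Let $Q$ be an orthonormal basis of the subspace orthogonal to the rows with $\zeta_i>a$. It has at least $k/2$ columns, and $\tr(Q^TSQ)\le200ak^2$. Hence
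\[
\tr S^{-1}\ge\tr(Q^TSQ)^{-1}\ge\frac{(k/2)^2}{200ak^2}=\frac1{800a}.
\]
Now apply \eqref{eq:lslower} and \eqref{eq:svdlower}. \qed

\paragraph{AI Acknowledgement.}
The results and text of this paper were produced by an AI system, taking \cite{BM} as the starting point.

\end{document}
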